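\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb,url}

\newcommand{\kw}[1]{\mathbf{#1}}
\newcommand{\load}[2]{#1:=\kw{load}\ #2}
\newcommand{\store}[2]{\kw{store}\ #1\ #2}
\newcommand{\expect}[2]{\kw{expect}\ #1\ #2}
\newcommand{\asm}{\kw{asm}\ }
\newcommand{\dep}[2]{#1\langle #2\rangle}
\newcommand{\msg}[2]{\langle #1{:=}#2\rangle}
\newcommand{\pre}{\mathit{pre}}
\newcommand{\post}{\mathit{post}}
\newcommand{\coh}{\mathit{coh}}
\newcommand{\fwd}{\mathit{fwd}}
\newcommand{\lst}{\mathit{last}}
\newcommand{\nxt}{\mathit{next}}
\newcommand{\vw}[1]{v_{\mathit{#1}}}
\newcommand{\goal}{\mathit{goal}}
\newcommand{\AFR}{\mathcal A_{\mathsf{FR}}}
\newcommand{\AF}{\mathcal A_{\mathsf F}}
\newcommand{\AR}{\mathcal A_{\mathsf R}}
\newcommand{\AN}{\mathcal A_{\emptyset}}

\title{Parameterised Reachability Is Undecidable\\ on ARMv8 and RISC-V}
\author{Claude}
\date{Autonomous unpublished manuscript}
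\institute{}

\begin{document}
\maketitle

\begin{abstract}
Parameterised verification asks whether a program is safe for any number of
identical threads. For finite-state threads without read-modify-write
instructions, this is decidable under sequential consistency, TSO and
release/acquire, essentially because any thread can be imitated by a copy of
itself. We show that it is undecidable under the memory models of ARMv8 and
RISC-V, even if load buffering is excluded. On these architectures, anonymous
threads can single out a unique winner with plain loads, stores and
store-store fences. The cause is the interaction of store forwarding with the
reordering of loads from one location. If either feature is removed, a
thread-modular proof rule is sound and complete for reachability, and the
problem becomes decidable. It is \textsc{NExpTime}-complete if only forwarding
is removed, and \textsc{PSpace}-complete if loads from one location are kept
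in order.
\end{abstract}

\section{Introduction}

The concurrent behaviour of ARMv8 and RISC-V is by now precisely specified.
There are axiomatic and microarchitectural models~\cite{Pulte18}, and an
equivalent view-based semantics~\cite{Pulte19} in which out-of-order stores
appear as \emph{promises}~\cite{Kang17}. Wehrheim, Bargmann and
Dongol~\cite{WBD} built a sound and complete reachability calculus on a
simplified version of the latter. It derives one proof outline per thread and
then checks that the outlines agree on a common memory.

Such a calculus treats a fixed number of threads, and it certifies only that
an outcome is possible. Locks and other concurrent libraries have to
\emph{exclude} an outcome for \emph{every} number of threads. Allowing
arbitrarily many threads has so far made this task easier, provided that the
threads are anonymous and use no read-modify-write (RMW) instructions. For a
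fixed number of finite-state threads, reachability is non-primitive recursive
under TSO~\cite{Atig10} and undecidable under
release/acquire~\cite{Abdulla19,Conrado26a}. The parameterised problem is
\textsc{PSpace}-complete in both cases~\cite{AAR20,Krishna22}. These results,
like those for sequential consistency~\cite{EGM16}, rest on a \emph{copycat}
argument: whatever one thread does, further threads can do alongside it. The
corresponding question for ARM is listed as future work in~\cite{Abdulla23}.

\smallskip\noindent\textit{Contributions.}
We answer this question negatively and identify the features responsible.
(1)~We give a loop-free, RMW-free code fragment that one thread can complete on
ARMv8 and RISC-V, but no two threads can. So the copycat argument fails on
these architectures.
(2)~We deduce that parameterised reachability is undecidable. It remains so
when every load is ordered before all later stores.
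(3)~The fragment uses store forwarding ($\mathsf F$) and the reordering of
loads from the same location ($\mathsf R$). When either is absent, we give a
sound and complete proof rule for any number of threads.
(4)~We determine the complexity in all the remaining cases:
\begin{center}
\begin{tabular}{l@{\quad}|@{\quad}c@{\qquad}c}
 & with $\mathsf R$ & without $\mathsf R$\\ \hline
with $\mathsf F$ & \textbf{undecidable} (ARMv8, RISC-V) & \textsc{PSpace}-complete\\
without $\mathsf F$ & \textsc{NExpTime}-complete & \textsc{PSpace}-complete
\end{tabular}
\end{center}
The upper bounds allow unboundedly many promises, dependencies, fences and
release/acquire accesses. The semantics of~\cite{WBD} falls into the lower
right entry.

\smallskip\noindent\textit{Overview.}
Section~\ref{sec:ex} explains the code fragment and Section~\ref{sec:sem} fixes
the semantics. Section~\ref{sec:undec} contains the undecidability result, and
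Section~\ref{sec:reason} the proof rule and the complexity results. All proofs
are in the appendix.

\section{Motivating Examples}\label{sec:ex}

All locations initially hold $0$. We write $\expect{\eta}{\kappa}$ for
$\load{a}{\eta};\ \asm a=\kappa$, which blocks unless the load returns
$\kappa$. We write $\dep xa$ for the address $x+(a-a)$. It denotes $x$, but
makes the access depend on the load that produced $a$.

\begin{figure}[t]
\[
\begin{array}[t]{l}
\mathsf{Help}\\
\store z1;\\
\kw{fence}_{w,w};\\
\store g1;\\
\store u2;\\
\store y1
\end{array}
\qquad\qquad
\begin{array}[t]{rl@{\qquad}rl}
\multicolumn{4}{l}{\mathsf{Elect}}\\
1:&\expect g1; & 6:&\expect{\dep ya}{0};\\
2:&\store x1; & 7:&\expect y1;\\
3:&\kw{fence}_{w,w}; & 8:&\expect{\dep xa}{1};\\
4:&\store u1; & 9:&\expect x1;\\
5:&\expect u2; & 10:&\expect{\dep za}{0}
\end{array}
\]
\caption{However many threads run these two programs, at most one completes
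$\mathsf{Elect}$.}\label{fig:elect}
\end{figure}

Threads with identifiers can single out a winner as in Lamport's fast mutual
exclusion algorithm~\cite{Lamport87}: each writes its identifier to $x$ and
later checks that it has not been overwritten. Anonymous threads all write the
same value, so reading it back appears to tell them nothing.
Figure~\ref{fig:elect} shows that they can nevertheless recognise their own
store, by observing \emph{when} the load is satisfied.

Consider first lines 1, 2, 9 and 10 of $\mathsf{Elect}$, which follow the
litmus test PPOCA~\cite{Sarkar11}. Every store to $x$ is control dependent on
reading $g=1$, so it reaches memory after $z$ has been set. Line~10 still sees
$z=0$ and depends on line~9. Hence line~9 was satisfied before any store to $x$
reached memory. Its value must have been forwarded from line~2 of the same
thread.

Now add line~8. By coherence it reads from line~2 as well. Line~9 may overtake
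it because both read the same store, as in the litmus test
RSW~\cite{Sarkar11}. Lines 3--6 force the store of line~2 to reach memory
before $y$ is first set, while line~7 forces line~8 to be satisfied after that
moment. A thread that completes $\mathsf{Elect}$ therefore owns the last store
to $x$ before the first store to $y$. There is only one such store.

One thread can succeed. It performs lines 9 and 10 speculatively at the very
beginning, and then lines 1--8 in order, interleaved with one helper. Success
is not guaranteed, but for reachability its possibility is enough.

\section{A Weak Memory Semantics with Forwarding}\label{sec:sem}

We use Promising-ARM/RISC-V~\cite{Pulte19} without exclusive accesses. On this
fragment its rules are the same for both architectures.

\smallskip\noindent\emph{Syntax.}
The set of values is $\textsc{Val}=\{0,\dots,|\textsc{Val}|-1\}$, and
$\textsc{Loc}\subseteq\textsc{Val}$ is the set of locations. Expressions $\eta$
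are built from constants, thread-local registers and operators on
$\textsc{Val}$. The values and the operator tables are part of the input.
\begin{align*}
st &::= \kw{skip}\mid a:=\eta\mid\asm\eta\mid a:=\kw{load}_k\ \eta\mid
 \kw{store}_k\ \eta\ \eta'\mid\kw{fence}_{K,K'}\mid\kw{isb}\\
S &::= st\mid S;S\mid S+S\mid S^*
\end{align*}
Choice and iteration are nondeterministic, as in~\cite{WBD}. The kind $k$ is
\emph{plain} (the default), \emph{weak} or \emph{strong}. Non-plain loads are
acquires and non-plain stores are releases. We have $K,K'\subseteq\{r,w\}$, and
$\kw{dmb}$ is the fence with $K=K'=\{r,w\}$.

\smallskip\noindent\emph{Timestamped state.}
A \emph{memory} $M$ is a finite sequence of messages $\msg x\kappa$. Their
positions $1,\dots,|M|$ are their \emph{timestamps}. Timestamp $0$ holds the
value $0$ for every location. We let $\nxt_x(v)$ be the least timestamp above
$v$ that carries a message on $x$, or $\infty$ if there is none. We write
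$\sqcup$ for the maximum.

A thread state consists of register values and the following timestamps,
called \emph{views}: $v_a$ for each register $a$; $\coh(x)$, $\lst(x)$ and
$\fwd(x)$ for each location $x$; and $\vw{rOld}$, $\vw{wOld}$, $\vw{rNew}$,
$\vw{wNew}$, $v_C$ and $\vw{Rel}$. All components are initially $0$. The pair
$\lst,\fwd$ is the forward bank of~\cite{Pulte19}. An expression evaluates to
$\kappa@u$, where $\kappa$ is its value and $u$ is the maximum of the views of
its registers ($0$ if it has none). Figure~\ref{fig:rules} gives the steps of a
thread on a fixed memory. To \emph{raise} $v$ to $u$ is to replace $v$ by
$v\sqcup u$.

\begin{figure}[t]\small
\begin{description}
\item[\textsc{Register}.] $a:=\eta$ gives $a$ the value and the view of $\eta$.
\item[\textsc{Assume}.] $\asm\eta$ requires $\eta$ to be true and raises $v_C$
 to its view.
\item[\textsc{Fence}.] Let $v$ be the maximum of $\vw{rOld}$ (if $r\in K$) and
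 $\vw{wOld}$ (if $w\in K$). Then $\kw{fence}_{K,K'}$ raises $\vw{rNew}$ (if
 $r\in K'$) and $\vw{wNew}$ (if $w\in K'$) to $v$. The statement $\kw{isb}$
 raises $\vw{rNew}$ to $v_C$.
\item[\textsc{Fulfill}.] For a store with address $x@u$ and data $\kappa@u'$,
 let $\pre=u\sqcup u'\sqcup\vw{wNew}\sqcup v_C$, joined with
 $\vw{rOld}\sqcup\vw{wOld}$ for a release. The store \emph{chooses} a
 timestamp $t$ with $M(t)=\msg x\kappa$ and
 \[\pre\sqcup\coh(x)<t.\]
 It sets $\lst(x):=t$ and $\fwd(x):=u\sqcup u'$. It raises $v_C$ to $u$, and
 $\coh(x)$, $\vw{wOld}$ and (if strong) $\vw{Rel}$ to $t$.
\item[\textsc{Read}.] For a load into $a$ with address $x@u$, let
 $\pre=u\sqcup\vw{rNew}$, joined with $\vw{Rel}$ if the load is strong. The
 load \emph{chooses} a timestamp $t$, either $0$ or that of a message on $x$,
 with
 \[\pre\sqcup\coh(x)<\nxt_x(t).\]
 It is \emph{internal} if $t=\lst(x)>0$. Its post-view is
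 $\post=\pre\sqcup\fwd(x)$ if it is internal, and $\post=\pre\sqcup t$
 otherwise. Register $a$ receives the value at $t$ and the view $\post$. The
 load raises $v_C$ to $u$, and $\coh(x)$ and $\vw{rOld}$ to $\post$. An acquire
 also raises $\vw{rNew}$ and $\vw{wNew}$ to $\post$.
\end{description}
\caption{Steps of a thread on a memory $M$, following~\cite{Pulte19}}
\label{fig:rules}
\end{figure}

\begin{definition}
A \emph{run} of $S$ on $M$ is a finite sequence of steps from the initial state
that follows the control flow of $S$. It need not reach the end of $S$. An
\emph{execution} of $S_1\|\dots\|S_n$ is a memory $M$ together with a run of
each $S_i$ on $M$, such that each of $1,\dots,|M|$ is chosen by exactly one
store. It \emph{reaches} the messages occurring in $M$.
\end{definition}

This is the promising machine with all promises made first and none left open.
Pulte et al.~\cite{Pulte19} prove that, for finite executions, the machine has
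the same outcomes with and without certification of promises, that promises can
be made first, and that the outcomes are those of the axiomatic ARMv8 and
RISC-V models. We use these results only to identify the definition with the
architectures.

\begin{definition}
A \emph{parameterised program} $\mathcal P$ is a finite set of statements,
called \emph{templates}. Its executions are those of all $S_1\|\dots\|S_n$ with
$n\in\mathbb N$ and $S_i\in\mathcal P$. \emph{Parameterised reachability} asks,
given $\mathcal P$ and a message $m$, whether some execution of $\mathcal P$
reaches $m$.
\end{definition}

Several templates can be merged into one using $+$. Reachability of a control
point is expressed by placing a store to a fresh location there.

\smallskip\noindent\emph{Variants.}
We call the model above $\AFR$. Three stronger models differ from it only in
the post-view of a load:
\[
\begin{array}{l@{\quad}|@{\quad}l@{\qquad}l@{\qquad}l}
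 & \text{internal load} & \text{other load} & \text{additional update}\\ \hline
\AFR & \pre\sqcup\fwd(x) & \pre\sqcup t & \\
\AR & \pre\sqcup t & \pre\sqcup t & \\
\AF & \pre\sqcup\fwd(x) & \pre\sqcup\fwd(x)\sqcup t & \fwd(x):=\post\\
\AN & \pre\sqcup\fwd(x)\sqcup t & \pre\sqcup\fwd(x)\sqcup t & \fwd(x):=\post
\end{array}
\]
Without $\mathsf F$, a load waits until the store it reads is in memory.
Without $\mathsf R$, loads from one location with no store to it in between are
satisfied in program order.

\section{Undecidability}\label{sec:undec}

The fragment of Figure~\ref{fig:elect} lets a parameterised program behave like
any program with a fixed number of threads. Let $\mathsf{Help}_i$ and
$\mathsf{Elect}_i$, for $1\le i\le n$, be copies of it over pairwise disjoint
locations and registers.

\begin{theorem}\label{thm:transfer}
Suppose that $S_1,\dots,S_n$ and the message $m$ involve none of these
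locations and registers. In $\AFR$, the program $S_1\|\dots\|S_n$ reaches $m$
if and only if the parameterised program
$\{\mathsf{Help}_i,\ (\mathsf{Elect}_i;S_i)\mid 1\le i\le n\}$ does.
\end{theorem}

It remains to treat a fixed number of threads. Call a program \emph{guarded} if
every load is directly followed by an $\kw{asm}$ on its result. In a guarded
program, the timestamp of a store exceeds the post-views of all earlier loads
of its thread. So there is no load buffering.

\begin{theorem}\label{thm:two}
In each of the four models, reachability for two threads is undecidable
(a)~for programs with only plain accesses and no fences, and (b)~for guarded
programs.
\end{theorem}

Part~(a) adapts the known use of load buffering to check two lossy channels
against each other~\cite{Atig10}. Part~(b) uses release stores instead. They
form an unbounded queue that plain accesses can overtake. Together, the two
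theorems give our main result.

\begin{theorem}\label{thm:main}
Parameterised reachability for finite-state, RMW-free threads is undecidable on
ARMv8 and RISC-V. This holds (a)~for programs with only plain accesses and
store-store fences, and (b)~for guarded programs with release stores.
\end{theorem}

Executions can be enumerated, so the unreachable instances are not recursively
enumerable. Hence the completeness theorem of~\cite{WBD} has no counterpart for
safety: no calculus with mechanically checkable proofs is sound and complete
for unreachability, even for finite-state anonymous threads.

\section{Reasoning}\label{sec:reason}

\subsection{Proof Rule}

The parallel rule of~\cite{WBD} has one premise per thread. Our rule has one
premise per distinct message, however many threads there are.

\begin{definition}
A memory $M$ is \emph{self-justifying} for $\mathcal P$ if, for every message
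$m$ in $M$, some template has a run on $M$ whose last step is a store choosing
the first occurrence of $m$.
\end{definition}
\[
\textsc{Param}\quad
\frac{M\text{ is self-justifying for }\mathcal P\qquad m\text{ occurs in }M}
     {\mathcal P\text{ reaches }m}
\]
The rule needs at most $|\textsc{Loc}|\cdot|\textsc{Val}|$ runs, and these
share nothing except $M$. Several of them may store to the same timestamp, and
a repeated message need not be stored by any of them.

\subsection{Soundness and Completeness}

\begin{theorem}\label{thm:rule}
In $\AR$, $\AF$ and $\AN$, a parameterised program reaches $m$ if and only if
$m$ occurs in a self-justifying memory.
\end{theorem}

\begin{example}
The rule is unsound in $\AFR$. Take the templates $\mathsf{Help}$,
$(\mathsf{Elect};\store s1)$ and $(\mathsf{Elect};\expect s1;\store\goal1)$.
The memory
\begin{equation}\label{eq:mem}
\msg z1\ \msg g1\ \msg x1\ \msg u1\ \msg u2\ \msg y1,
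\end{equation}
extended by $\msg s1\,\msg\goal1$, is self-justifying. Reaching the goal,
however, would take two threads that complete $\mathsf{Elect}$.
\end{example}

\subsection{Complexity}

The search for a self-justifying memory can be bounded, so the rule also
decides safety. By Theorem~\ref{thm:two}, nothing similar is possible for two
threads.

\begin{theorem}\label{thm:cx}
Parameterised reachability is \textsc{PSpace}-complete in $\AF$ and $\AN$, and
\textsc{NExpTime}-complete in $\AR$.
\end{theorem}

Without $\mathsf R$, only the order of first occurrences matters. With
$\mathsf R$, a thread can verify that a location is \emph{not} written during
some interval. Nesting such checks lets independent threads agree on
exponentially many positions of the memory.

The theorem applies to the unmodified architectures when a program does not
exercise one of the two features.

\begin{corollary}\label{cor:real}
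Parameterised reachability is
\begin{enumerate}
\item \textsc{NExpTime}-complete on ARMv8 and RISC-V for programs in which a
 $\kw{dmb}$ separates every store from all later loads of its location;
\item \textsc{PSpace}-complete on ARMv8 and RISC-V for programs in which any
 two loads of a location are separated by a store to it or a load-load fence;
\item \textsc{PSpace}-complete in the semantics of~\cite{WBD}.
\end{enumerate}
\end{corollary}

\section{Related Work}

For a fixed number of threads, Atig et al.~\cite{Atig10,Atig12} showed that
letting stores overtake loads causes undecidability, whereas their model NSW,
which has the other three relaxations, is decidable. Theorem~\ref{thm:two}(b)
shows that excluding this one relaxation does not suffice on ARMv8.
Undecidability is also known for Power~\cite{Power20}, the promising semantics
PS~2.0~\cite{PS21}, x86 with non-temporal stores~\cite{Ex86},
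release/acquire~\cite{Abdulla19,Conrado26a} and relaxed
atomics~\cite{Conrado26b}. Our two-thread reductions belong to this family, and
detecting lost values by resetting and rereading two locations is a familiar
device in it. These reductions rely on each role being played by a single
thread.

The copycat argument for shared registers appears in the work of Esparza, Ganty
and Majumdar~\cite{EGM16}. Our \textsc{PSpace} bound extends the pivot
abstraction of Abdulla, Atig and Rezvan~\cite{AAR20,Abdulla23} from TSO. In our
setting the runs providing the pivots may depend on each other cyclically.
Krishna et al.~\cite{Krishna22} obtain parameterised undecidability under
release/acquire by means of compare-and-swap. We know of no earlier such result
for a hardware or language memory model and anonymous, finite-state, RMW-free
threads.

The behaviours PPOCA and RSW were described by Sarkar et al.~\cite{Sarkar11}.
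What is new here is their combination to break symmetry. Zhang et
al.~\cite{GAM} already proposed keeping same-address loads in order, for the
sake of a simpler model. Our results show that this design choice separates
\textsc{PSpace} from undecidability. The positions used in our
\textsc{NExpTime} lower bound are rankers in the sense of Weis and
Immerman~\cite{WI09}.

\section{Conclusion}

On ARMv8 and RISC-V, a thread can tell its own store from an identical store of
another thread. This makes parameterised reachability undecidable without RMW
instructions. Removing either forwarding or same-location load reordering
restores thread-modular reasoning and decidability. Our uniqueness argument
uses a single global order of stores, so the question remains open for Power.

\appendix
\section{Proofs of Undecidability}

\subsection{Properties of the Semantics}

Call a load \emph{early} if $\post<t$. Early loads are internal and occur only
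in the models with $\mathsf F$.

\begin{lemma}\label{lem:basic}
The following hold in all four models.
\begin{enumerate}
\item[(a)] \emph{Coherence.} The timestamps that a run chooses for a location
 are non-decreasing. That of a store is strictly greater than all earlier ones.
\item[(b)] \emph{Monotonicity.} A sequence of steps remains possible, with the
 same choices, if views of its starting state are lowered. In the models with
 $\mathsf F$, we require that $\lst(x)$ is unchanged for each accessed $x$.
\item[(c)] \emph{Deletion.} A run on $M$ remains a run if messages that it does
 not choose are deleted and timestamps are renumbered.
\end{enumerate}
In $\AF$ and $\AN$ we also have:
\begin{enumerate}
\item[(d)] Every state of a run satisfies $\coh(x)=\lst(x)\sqcup\fwd(x)$. A
 load that is not early has
 $\post=\pre\sqcup\fwd(x)\sqcup t=\pre\sqcup\coh(x)\sqcup t$.
\end{enumerate}
\end{lemma}
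\begin{proof}
(a) The view $\coh(x)$ never decreases, and it is at least $t$ after an access
to $x$ that chooses $t$. For an internal load this already holds because of the
store it reads. A later store chooses $t'>\coh(x)$. A later load chooses $t'$
with $t\le\coh(x)<\nxt_x(t')$, so $t\le t'$.

(b) The side conditions bound views from above, and the updates are monotone.
The same loads are internal, and without $\mathsf F$ it does not matter which
loads are.

(c) Replace each timestamp $v$ by the number of surviving messages at positions
up to $v$. This map is monotone, so it commutes with $\sqcup$. It preserves
$v<t$ whenever the message at $t$ survives, and hence it preserves both side
conditions. It is injective on $0$ and the chosen timestamps, so the same loads
are internal.

(d) After a store, $\coh(x)=\lst(x)>\fwd(x)$. A load has $\post\ge\fwd(x)$, so
it raises both $\coh(x)$ and $\fwd(x)$ to $\post$. This proves the invariant.
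The formulas for $\post$ follow from $\post\ge t\ge\lst(x)$. \qed
\end{proof}

\subsection{Election}

\begin{proposition}\label{prop:elect}
Consider an execution in $\AFR$ in which the locations $g,u,x,y,z$ are accessed
only by instances of $\mathsf{Help}$ and $\mathsf{Elect}$, each at the start of
its thread. At most one thread completes $\mathsf{Elect}$. Moreover,
$\mathsf{Help}\|\mathsf{Elect}$ has an execution with memory~\eqref{eq:mem} in
which both threads finish.
\end{proposition}
\begin{proof}
Let $Z=\nxt_z(0)$ and $Y=\nxt_y(0)$. Take a thread that completes
$\mathsf{Elect}$. Let $t_i$ be the timestamp it chooses in line $i$, and $p_i$
the post-view if that line is a load.

Line~1 reads the message of a helper, whose fence gives $t_1>Z$. After line~1
we have $v_C\ge p_1\ge t_1$, so $t_2>Z$. Line~3 gives $t_4>t_2$. Line~5 returns
a value different from that of line~4. By coherence $t_5>t_4$, so the load is
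not internal and $p_5\ge t_5$. Nobody stores $0$ to $y$, so $t_6=0$, and the
side condition of line~6 gives $p_5<Y$. Altogether,
\[Z<t_2<Y.\]
Line~7 gives $p_7\ge t_7\ge Y$. Line~8 depends on it, so afterwards
$\coh(x)\ge p_8\ge Y$.

Nobody stores $0$ to $z$, so $t_{10}=0$ and hence $p_9<Z$. By coherence,
$t_9\ge t_2>Z$. Thus line~9 is early. It is therefore internal, which means
$t_9=t_2$. Its side condition now yields
\[t_2<Y\le\coh(x)<\nxt_x(t_2).\]
So $t_2$ is the last timestamp below $Y$ with a message on $x$. This timestamp
is determined by the memory, and only one store chooses it.

On the memory~\eqref{eq:mem}, let $\mathsf{Help}$ choose $1,2,5,6$, and let
$\mathsf{Elect}$ proceed as follows. Its view $\vw{rNew}$ stays $0$, and so
does $\fwd(x)$.
\[
\begin{array}{l@{\ }|*{9}{@{\quad}c}}
\text{line} & 1&2&4&5&6&7&8&9&10\\ \hline
\pre & 0&2&3&0&5&0&6&0&0\\
t & 2&3&4&5&0&6&3&3&0\\
\post & 2&-&-&5&5&6&6&0&0
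\end{array}
\]
Both stores have $\pre<t$ and coherence view $0$. Lines 6 and 10 have coherence
view $0$ and require $5<6$ and $0<1$. Every other load reads the last message
on its location. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:transfer}]
Suppose that the parameterised program reaches $m$. By
Proposition~\ref{prop:elect}, at most one thread enters each $S_i$. By
Lemma~\ref{lem:basic}(b), its steps within $S_i$ form a run of $S_i$ from the
initial state. If no thread enters $S_i$, take the empty run. Delete all
messages on the locations of the $n$ fragments, using
Lemma~\ref{lem:basic}(c). What remains is an execution of $S_1\|\dots\|S_n$
that reaches $m$.

Conversely, take an execution of $S_1\|\dots\|S_n$. Prefix its memory with the
$n$ copies of~\eqref{eq:mem}, and run each $\mathsf{Help}_i$ and
$\mathsf{Elect}_i$ once on its copy. All views are then at most $6n$. Continue
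with the given run of $S_i$, adding $6n$ to each non-zero chosen timestamp. The
same loads are internal. By induction, a view that was $v$ is now at most
$v+6n$. The right-hand sides of the side conditions grow by exactly $6n$, so
the conditions still hold. \qed
\end{proof}

\subsection{Two Threads}

\begin{proof}[of Theorem~\ref{thm:two}(a)]
Let $(\alpha_i,\beta_i)_i$ be an instance of Post's correspondence problem.
Encode its letters and a separator $\#$ by distinct non-zero values. For a word
$c_1\dots c_l$, the macro $\mathsf{snd}(x,c_1\dots c_l)$ stores
$c_1,\#,\dots,c_l,\#$ to $x$. The macro $\mathsf{rcv}(x,c_1\dots c_l)$ executes
$\load ax;\ e:=e\vee(a\ne\kappa)$ for each $\kappa$ in the same sequence. With
$\sum$ for iterated choice and $S^+=S;S^*$, let
\begin{align*}
S_1={}&\Big(\sum_i \mathsf{snd}(x_1,\alpha_i);\mathsf{rcv}(y_1,\alpha_i);
 \mathsf{snd}(x_2,\beta_i);\mathsf{rcv}(y_2,\beta_i)\Big)^+;\\
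 &\asm e=0;\ \expect f1;\ \store\goal1\\
S_2={}&\Big(\sum_c \mathsf{snd}(y_1,c);\mathsf{snd}(y_2,c);
 \mathsf{rcv}(x_1,c);\mathsf{rcv}(x_2,c)\Big)^*;\ \asm e=0;\ \store f1.
\end{align*}
Suppose that $\msg\goal1$ is reached. Then both threads pass their test on $e$.
Let $\alpha,\beta$ be the concatenations selected by $S_1$, and $\gamma$ the
word selected by $S_2$. Successive loads of a location return different values,
so by coherence their timestamps increase strictly. Each received word is thus
a subword of the word sent on that location. So $\gamma$ is a subword of both
$\alpha$ and $\beta$, and both are subwords of $\gamma$. Hence $\alpha=\beta$.

Conversely, let both threads follow a solution. List the messages on
$x_1,x_2,y_1,y_2$ in any order that respects program order on each location,
and append $\msg f1\,\msg\goal1$. Let the $j$th load of a location choose the
$j$th message on it. Inside the loops every access has $\pre=0$, so all side
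conditions hold there. Both tests on $e$ succeed, and the last two stores
choose timestamps above all views of their threads. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:two}(b)]
A queue machine is a finite automaton whose transitions enqueue or dequeue
letters on an initially empty FIFO queue. Reachability of its final state is
undecidable~\cite{BZ83}. Encode the letters by non-zero values.

The \emph{producer} keeps the automaton state in a register, which is only
assigned constants. It follows a path of the automaton and stores $\msg\goal1$
on reaching the final state. Its transitions are implemented by
\begin{align*}
\text{enqueue }c:&\quad \kw{store}_{\mathit{strong}}\ x\ c;\
 \kw{store}_{\mathit{strong}}\ y\ 1\\
\text{dequeue }c:&\quad \store qc;\ \expect q0.
\end{align*}
The \emph{consumer} repeatedly selects a letter $c$ and executes the following
\emph{round}, with a $\kw{dmb}$ after each $\kw{expect}$ and each store:
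\begin{align*}
&\expect qc;\ \expect xc;\ \store x0;\ \expect y0;\\
&\expect y1;\ \store y0;\ \expect x0;\ \store q0.
\end{align*}
Both threads are guarded. The producer stores only non-zero values, and the
consumer stores only $0$.

Suppose that the goal is reached after $K$ dequeues. Call the producer's
messages on $q$ \emph{requests} and the consumer's \emph{answers}. By coherence,
each dequeue reads an answer that lies after its own request and before the
next request. Each completed round reads a request that lies before its own
answer and after the previous answer. So the messages on $q$ are $K$ requests
alternating with $K$ answers. Round $k$ selects the letter of the $k$th
dequeue, and that dequeue reads the $k$th answer.

Let $X_k$ and $Y_k$ be the timestamps of the stores to $x$ and $y$ in round
$k$, with $X_0=Y_0=0$. The fences give $Y_{k-1}<X_k<Y_k$. By coherence,
$\expect y0$ in round $k$ chooses $Y_{k-1}$. It has $\pre\ge X_k$, so there is
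no message on $y$ in $(Y_{k-1},X_k]$. Likewise, $\expect x0$ shows that there
is no message on $x$ in $(X_k,Y_k]$.

It follows that $\expect xc$, which chooses a timestamp in $(X_{k-1},X_k)$,
chooses one in $(Y_{k-1},X_k)$. Similarly, $\expect y1$ chooses one in
$(X_k,Y_k)$. Thus each of the intervals
\[(Y_0,X_1),\ (X_1,Y_1),\ (Y_1,X_2),\ \dots,\ (X_K,Y_K)\]
contains a release store of the producer. The release stores in these intervals
are alternately all on $x$ and all on $y$. The producer's release stores have
increasing timestamps and alternate between $x$ and $y$, so each interval
contains exactly one. Hence the $k$th dequeued letter is the $k$th enqueued
letter.

The $k$th enqueue has its message on $x$ below $X_k$, and so below the $k$th
answer. After the $k$th dequeue, the producer's $\vw{rOld}$ is at least the
timestamp of that answer, and every later release store lies above it. So the
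$k$th enqueue precedes the $k$th dequeue in program order. The producer's path
is therefore a computation of the queue machine.

Conversely, take a computation that reaches the final state and dequeues
$c_1,\dots,c_K$. Let the memory consist of the blocks
\[\msg q{c_k}\ \msg x{c_k}\ \msg x0\ \msg y1\ \msg y0\ \msg q0
 \qquad(k=1,\dots,K),\]
followed by the messages of the remaining enqueues and by the goal.

The consumer traverses block $k$ from left to right in round $k$. Its views
never exceed the largest timestamp it has chosen. Each access chooses a larger
one, except the two loads of $0$, which read the most recent value at that
point.

For the producer, $\vw{rNew}=\vw{wNew}=0$ throughout. At its $k$th request,
$v_C$ and $\coh(q)$ lie before block $k$. So the $k$th dequeue can use the first
and last messages of that block. For $k\le K$, the $k$th enqueue comes before
the $k$th dequeue. All views then lie before block $k$, so it can use the second
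and fourth messages. The remaining stores choose timestamps above all current
views. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:transfer} to the programs of Theorem~\ref{thm:two},
choosing $\textsc{Val}$ large enough to provide the extra locations. The code in
Figure~\ref{fig:elect} is guarded and has only plain accesses and store-store
fences. \qed
\end{proof}

\begin{remark}
In the witnessing executions all threads finish, so the theorem also holds if
termination is required. Nor does part~(a) depend on dependency-free choice.
Resolve each choice by branching on a load from a fresh location, to which two
further templates store $0$ and $1$. By Lemma~\ref{lem:basic}(b,c), this adds no
behaviour on the old locations. Since $\vw{rNew}$ stays $0$ in these programs,
the messages needed for a witness can all be placed at the front of the memory,
where they delay no other store.
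\end{remark}

\section{Proofs of Soundness, Completeness and Complexity}

\subsection{Soundness and Completeness}

\begin{proof}[of Theorem~\ref{thm:rule}]
The memory of an execution is self-justifying: for each first occurrence, cut
off the run that stores it directly after that store.

Conversely, let $M$ be self-justifying. For each $s\in\{1,\dots,|M|\}$, take a
run that ends by storing the first occurrence of $M(s)$, and let this last store
choose $s$ instead. Its side condition still holds. Call the resulting run
$\rho_s$.

Let the block $B_s$ contain one copy of $M(s)$ for each store in
$\rho_1,\dots,\rho_{|M|}$ that chooses $s$. Put the copy for the final store of
$\rho_s$ last. Let $M'=B_1\cdots B_{|M|}$, and let $\pi$ map each timestamp of
$M'$ to the index of its block, with $\pi(0)=0$. This map is monotone.

We replay all the runs on $M'$, maintaining that $\pi$ maps each new view to
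the corresponding old view. Only accesses need attention.
\begin{itemize}
\item A store that chose $s$ now chooses its own copy in $B_s$. The new
 $\pre\sqcup\coh(x)$ lies before $B_s$, as required.
\item A load that chose $t$ and was not early now chooses the last position
 $t'$ of $B_t$, or $t'=0$ if $t=0$. The next message on $x$ after $t'$, if any,
 begins the block with index $\nxt_x(t)$. So the side condition holds. The new
 load is not internal, because the last position of a block belongs to the
 final step of a run. The old post-view also satisfied the formula for
 non-internal loads, by definition in $\AR$ and by Lemma~\ref{lem:basic}(d)
 otherwise. So the invariant is preserved.
\item An early load occurs only in $\AF$, and had
 $\pre\sqcup\fwd(x)<\lst(x)$. By the invariant, the new views satisfy the same
 inequality. Let the load choose the new $\lst(x)$. By
 Lemma~\ref{lem:basic}(d), $\pre\sqcup\coh(x)=\lst(x)$, so the side condition
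 holds. The post-view is again $\pre\sqcup\fwd(x)$.
\end{itemize}
All loads return their old values, and each position of $M'$ is chosen by
exactly one store. We have an execution that reaches every message of $M$. \qed
\end{proof}

The next three propositions prove Theorem~\ref{thm:cx}.

\subsection{Complexity without Load Reordering}

\begin{proposition}\label{prop:pspace}
Parameterised reachability is \textsc{PSpace}-complete in $\AF$ and $\AN$.
\end{proposition}
\begin{proof}
For hardness, one template without loads can simulate a linear bounded
automaton in its registers and store the goal on acceptance.

For membership, let $\sigma=m_1\dots m_k$ be a sequence of distinct messages. A
\emph{phase run} has views in $\{0,\dots,k\}$ and remembers the value of its
last store to each location. It follows the rules of the model, with these
changes.
\begin{itemize}
\item A store must write some $m_i$. It picks $p$ with
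 $i\sqcup\pre\sqcup\coh(x)\le p\le k$ and uses $p$ in place of $t$.
\item A load from $x$ does one of the following.
 \begin{enumerate}
 \item[(i)] It returns the value of some $m_i$ on $x$, and picks as its
  post-view any $p$ with $i\sqcup\pre\sqcup\coh(x)\le p\le k$.
 \item[(ii)] It returns $0$ with $\post=\pre\sqcup\coh(x)$, provided that no
  $m_j$ with $j\le\post$ is on $x$.
 \item[(iii)] In $\AF$ only, it returns the value of the last own store to $x$
  with $\post=\pre\sqcup\fwd(x)$, provided that $\post<\lst(x)$.
 \end{enumerate}
\end{itemize}
A phase run \emph{provides} $m_i$ if it ends with a store of $m_i$ for which
$\pre\sqcup\coh(x)<p=i$. We claim that $\sigma$ is the sequence of first
occurrences of some self-justifying memory if and only if each $m_i$ is provided
by a phase run of some template. Given a memory, let $\varphi(v)$ be the number
of first occurrences at positions up to $v$.

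For the forward direction, apply $\varphi$ to the views of the justifying runs.
A store of $m_i$ at $t$ picks $p=\varphi(t)\ge i$. By
Lemma~\ref{lem:basic}(d), a load that is not early becomes a load of type~(i)
if $t>0$, and of type~(ii) if $t=0$. An early load becomes one of type~(iii) if
$\varphi(\post)<\varphi(\lst(x))$. Otherwise
$\varphi(\post)=\varphi(\lst(x))=\varphi(\coh(x))$, and it becomes a load of
type~(i) that returns the message at $\lst(x)$. The final store chooses the
first occurrence of $m_i$. So $\varphi(\pre\sqcup\coh(x))<i$, and the phase run
provides $m_i$.

For the converse, fix a providing phase run for each $i$, and let
$M=m_1C_1\cdots m_kC_k$. The block $C_p$ has one message for each non-final
store and each load of type~(i) that picks $p$, namely the message written or
returned. Messages belonging to the same run appear in program order. Since
$C_p$ contains only messages $m_j$ with $j\le p$, the displayed $m_i$ are the
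first occurrences.

We replay each phase run on $M$, maintaining that $\varphi$ maps the concrete
views to the phase views. Every concrete view is $0$ or a timestamp chosen
earlier by the same run.
\begin{itemize}
\item A non-final store or a load of type~(i) chooses its own message in $C_p$,
 at timestamp $t$. Every current view $v$ with $\varphi(v)\le p$ is below $t$.
 So the side condition holds. Such a load is not internal and has $\post=t$.
\item A load of type~(ii) chooses $0$. Its proviso gives the side condition,
 and Lemma~\ref{lem:basic}(d) gives the post-view.
\item A load of type~(iii) chooses $\lst(x)$, which equals
 $\pre\sqcup\coh(x)$ by Lemma~\ref{lem:basic}(d). It is internal, so its
 post-view is $\pre\sqcup\fwd(x)$.
\item The final store chooses the first occurrence of $m_i$. This is allowed
 because $\varphi(\pre\sqcup\coh(x))<i$.
\end{itemize}
So $M$ is self-justifying, which proves the claim.

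By Theorem~\ref{thm:rule}, it suffices to guess a sequence $\sigma$ containing
the target and then to guess the providing phase runs step by step. Both
$\sigma$ and the states of phase runs have polynomial size. Savitch's theorem
completes the proof. \qed
\end{proof}

\subsection{Complexity without Forwarding}

\begin{proposition}
Parameterised reachability in $\AR$ is in \textsc{NExpTime}.
\end{proposition}
\begin{proof}
Fix a memory, a template and a timestamp $s$. Consider a shortest run that ends
with a store choosing $s$. We bound its length independently of the memory.
Some care is needed because register views can decrease.

Each step sets each view to $0$, to the old value of some view, or to the
timestamp chosen in that step. By tracing this back, we assign to each view $v$
after step $i$ an \emph{origin} $o_i(v)\in\{0,\dots,i\}$. The value of $v$ is
the timestamp chosen in step $o_i(v)$, or $0$ if $o_i(v)=0$. Let $O_i$ consist
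of $0$ and all the $o_i(v)$. For $i<j$ we have
\begin{equation}\label{eq:orig}
O_j\subseteq O_i\cup\{i+1,\dots,j\}.
\end{equation}
The \emph{type} of position $i$ records the control point and the register
values. For each view $v$, it also records the rank of $o_i(v)$ in $O_i$ and the
location accessed in step $o_i(v)$, if any. The number $L$ of types is at most
exponential in the input size.

Suppose that positions $i<j$ before the last step have the same type.
By~\eqref{eq:orig}, the $r$th smallest element of $O_j$ is at least the $r$th
smallest element of $O_i$. So $o_i(v)\le o_j(v)$ for every $v$. These origins
are both $0$ or both accesses to the same location. By coherence, every view at
$i$ is at most the same view at $j$. By Lemma~\ref{lem:basic}(b), steps
$i+1,\dots,j$ can be removed, contradicting minimality. So the run has at most
$L$ steps.

Now take a self-justifying memory and justify it by shortest runs. Delete every
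message that none of them chooses. The first occurrences survive, so the result
is self-justifying by Lemma~\ref{lem:basic}(c). Its length is at most
$|\textsc{Loc}|\cdot|\textsc{Val}|\cdot L$. This memory and its runs can be
guessed and checked in exponential time, which suffices by
Theorem~\ref{thm:rule}. \qed
\end{proof}

\begin{proposition}\label{prop:hard}
Parameterised reachability in $\AR$ is \textsc{NExpTime}-hard, even if no
template both loads from and stores to the same location.
\end{proposition}
\begin{proof}
We reduce from exponential tiling~\cite{BGG}. An instance consists of a set $T$
of tiles, relations $H,V\subseteq T^2$ and a word in $T^h$. Let $n=2h$ and
$N=2^n$. The question is whether the word extends to $w_0\dots w_{N-1}\in T^N$
such that $(w_p,w_{p+1})\in H$ whenever $2^h\nmid p+1$, and
$(w_p,w_{p+2^h})\in V$ whenever $p+2^h<N$. We encode tiles by non-zero values.

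\smallskip\noindent\emph{Construction.}
A \emph{tape} is a set of locations $d,x_0,\dots,x_n,y_0,\dots,y_n$. For each of
these locations and each non-zero value, there is a template that just stores
the value to the location.

For $0<p<N$, let $\ell(p)$ be the index of the lowest set bit of $p$, and let
$p^-=p-2^{\ell(p)}$. Let $\ell(0)=n$. Every memory determines positions
\[P(0)=\nxt_{x_n}(0),\qquad P(p)=\nxt_{x_{\ell(p)}}(P(p^-)),\]
where $\nxt_x(\infty)=\infty$. The positions $Q(p)$ are defined in the same way
from the $y_i$. We use the macros
\begin{align*}
\mathsf{up}(x)={}&\load b{\dep xc};\ \load c{\dep xc};\ \asm b\ne c\\
\mathsf{down}(x)={}&\load b{\dep xa};\ \load ax\\
\mathsf{before}_x(p)={}&q:=p;\ \kw{while}\ q>0\ \kw{do}\
 (\mathsf{down}(x_{\ell(q)});\ q:=q^-);\\
 &\load b{\dep{x_n}a};\ \asm b=0\\
\mathsf{sync}(p)={}&\mathsf{up}(x_{\ell(p)});\ a:=c;\ \mathsf{before}_y(p)\\
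\mathsf{cell}(p)={}&\mathsf{up}(y_{\ell(p)});\ a:=c;\ \mathsf{down}(d);\
 r:=a;\ \mathsf{before}_x(p).
\end{align*}
Here $\mathsf{before}_y$ is $\mathsf{before}_x$ with $y_i$ in place of $x_i$.
Loops are encoded with $\kw{asm}$ and iteration. The counters $p,q$ are held
bitwise in registers, and indexed locations are selected by case distinction.
So the code has polynomial size.

We take two tapes with disjoint locations and registers, and four
\emph{checker} templates.
\begin{itemize}
\item For each tape, one checker runs
 $\mathsf{sync}(0),\dots,\mathsf{sync}(N-1)$.
\item The third checker runs $\mathsf{cell}(0),\dots,\mathsf{cell}(N-1)$ on
 both tapes in lockstep. It tests that the two sequences of results $r$ are
 equal, consist of tiles, begin with the given word and satisfy $H$.
\item The fourth checker runs the same sequence of $\mathsf{cell}$ macros on
 both tapes, with the second tape $2^h$ positions ahead. It tests $V$ between
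 position $p$ of the first tape and position $p+2^h$ of the second.
\end{itemize}
Each checker ends by setting a flag of its own. A last template stores the goal
after reading all four flags as set. There are no fences or acquires, so the
pre-view of every load is the view of its address.

\smallskip\noindent\emph{From executions to tilings.}
Suppose that the goal is reached. Then all four checkers have complete runs on
one memory. Fix a tape. We establish three facts.
\begin{enumerate}
\item If $\mathsf{up}(x)$ changes the view of $c$ from $v$ to $v'$, then
 $v'\ge\nxt_x(v)$. Indeed, its loads choose $t_1<t_2$ with
 $v<\nxt_x(t_1)\le t_2\le v'$. So the view of $c$ increases. By induction on
 $p$, it is at least $P(p)$ after the $\mathsf{up}$ in $\mathsf{sync}(p)$, and
 at least $Q(p)$ after the one in $\mathsf{cell}(p)$.
\item If $\mathsf{down}(x)$ changes the view of $a$ from $v$ to $v'$, then $v'$
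 is the timestamp chosen by its second load, and $v<\nxt_x(v')$. Indeed, the
 first load raises $\coh(x)$ to at least $v$, and the second has $\pre=0$.
\item $\mathsf{before}_x(p)$ completes only if it starts with $v_a<P(p)$. For
 $p=0$, this is the side condition of its last load, since nobody stores $0$.
 For $p>0$, Fact~2 and induction give
 $v<\nxt_{x_{\ell(p)}}(v')\le\nxt_{x_{\ell(p)}}(P(p^-))=P(p)$. The same holds
 for $\mathsf{before}_y$ and $Q$.
\end{enumerate}
Applied to $\mathsf{sync}(p)$, Facts 1 and 3 show that $P(p)<Q(p)$. Let $w_p$
be the value of the last message on $d$ before $P(p)$, or $0$ if there is none.
In $\mathsf{cell}(p)$, let $t$ be the timestamp chosen by the second load of
$d$. The three facts give
\[t<P(p)<Q(p)<\nxt_d(t),\]
so the result is $w_p$. The word $w_0\dots w_{N-1}$ depends only on the memory
and the tape. The third and fourth checkers therefore examine the same two
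words, and their tests show that these are equal and form a tiling.

\smallskip\noindent\emph{From tilings to executions.}
Given a tiling, let the memory contain, first for one tape and then for the
other, the messages
\[\msg d{w_p}\ \msg{x_{\ell(p)}}{\kappa_p}\ \msg{y_{\ell(p)}}{\kappa_p}
 \qquad(p=0,\dots,N-1).\]
The values $\kappa_p\in\{1,2\}$ are chosen to alternate on each location. Each
message is stored by a thread of its own. The four flags and the goal follow at
the end.

Every number strictly between $p^-$ and $p$ has its lowest set bit below
$\ell(p)$. Hence $P(p)$ and $Q(p)$ are the second and third positions of the
triple for $p$. Let $P'(p)$ be the previous timestamp on the location of
$P(p)$. It is $P(p-2^{\ell(p)+1})$ if that argument is positive, and $0$
otherwise. For $p>0$ this gives $P'(p)<P(p^-)$. We describe the choices on the
$x_i$; those on the $y_i$ are analogous.
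\begin{itemize}
\item The loads of $\mathsf{up}(x_{\ell(p)})$ choose $P'(p)$ and $P(p)$. The
 view of $c$ and the coherence view were below $P(p)$, and the two values
 differ. The new view of $c$ is $P(p)$.
\item Both loads of $\mathsf{down}(d)$ in $\mathsf{cell}(p)$ choose the message
 on $d$ in the triple for $p$. This is allowed because $v_a$ and $\coh(d)$ are
 at most $Q(p)$. So $\mathsf{before}_x(p)$ starts with $v_a<P(p)$. In
 $\mathsf{sync}(p)$, the macro $\mathsf{before}_y(p)$ starts with
 $v_a=P(p)<Q(p)$.
\item In $\mathsf{before}_x(p)$, both loads of $\mathsf{down}(x_{\ell(q)})$
 choose $P'(q)$, and the last load chooses $P'(0)=0$. This maintains
 $v_a<P(q)$, and the loads made for $q$ have post-views below $P(q)$. Whenever
 a value $q$ with $\ell(q)=i<n$ is visited, it equals $p$ with the bits below
 $i$ cleared. For fixed $i$, these values do not decrease as $p$ grows. Hence
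 $\coh(x_{\ell(q)})<P(q)=\nxt_{x_{\ell(q)}}(P'(q))$, also for $q=0$, and the
 side conditions hold.
\end{itemize}
No checker accesses a location in both $\mathsf{up}$ and $\mathsf{before}$, so
these choices do not interfere. All tests succeed and the goal is reached. \qed
\end{proof}

\subsection{Consequences for Existing Semantics}

\begin{proof}[of Corollary~\ref{cor:real}]
(1) In such a program, an internal load has $\pre\ge t>\fwd(x)$. So $\AFR$ and
$\AR$ give it the same runs. The programs of Proposition~\ref{prop:hard} belong
to the class.

(2) Compare runs in $\AFR$ and $\AF$ step by step. In $\AF$, the view $\fwd(x)$
additionally includes the post-views of the loads from $x$ since the last store
to $x$. Because of the fences, these are at most the pre-view of the next load
from $x$. The remaining part of $\fwd(x)$ is at most $\lst(x)\le t$, so it does
not affect non-internal loads. Both models therefore compute the same
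post-views and allow the same steps. The hardness proof in
Proposition~\ref{prop:pspace} uses no loads.

(3) Insert $\kw{fence}_{r,r}$ after each load, and replace each $a:=\eta$ by
$a:=\eta+(a-a)$. On the resulting program, the rules of $\AN$ are those
of~\cite{WBD}, with $\vw{rNew}$ as the read view used there. Promises can also be
made first in that semantics~\cite[Lemma~1]{WBD}. So
Proposition~\ref{prop:pspace} gives membership, and its hardness proof applies
unchanged. \qed
\end{proof}

\end{document}
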